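\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\mathrm{id}}

\title[Linear growth of the jet determination order]{Linear growth of the jet determination order in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d$ we construct a generic submanifold of CR dimension $2$ and codimension $d$, of finite type and with non-degenerate Levi map, whose automorphisms are not determined by jets of order less than $\lfloor (2d+2)/3\rfloor$. Earlier lower bounds grew like $\sqrt d$. For $k$-nondegenerate submanifolds we obtain $k\lfloor (2d+2)/3\rfloor$, so the bound $k(d+1)$ of Baouendi, Ebenfelt and Rothschild has the right order of magnitude. For finite type and non-degenerate Levi map, $2$-jet determination fails in codimension $4$ in $\C^6$, and we prove that neither number can be lowered. For $k$-nondegenerate hypersurfaces we show that the optimal order is $\max\{2,k\}$.
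\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\C^N$ be a real-analytic generic submanifold of codimension $d$ and CR dimension $n=N-d$, and let $p\in M$. An automorphism of $(M,p)$ is a germ of biholomorphism that fixes $p$ and maps $M$ into itself. For a Levi non-degenerate hypersurface, Chern and Moser \cite{CM} showed that an automorphism is determined by its $2$-jet.

To state the general result, let $\rho_1,\dots,\rho_d$ be defining functions of $M$, and let $\bar L_1,\dots,\bar L_n$ be a basis of CR vector fields. Then $M$ is \emph{$k$-nondegenerate} at $p$ if $k$ is the least integer such that the vectors $\bar L^\alpha(\partial\rho_j/\partial Z)(p)$, $|\alpha|\le k$, span $\C^N$. The case $k=1$ means that the Levi map is non-degenerate, that is, its components have no common kernel.

\begin{thm}\label{ber}\cite{BER1,BER}
If $M$ is of finite type and $k$-nondegenerate at $p$, then the automorphisms of $(M,p)$ are determined by their jets of order $k(d+1)$ at $p$.
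\end{thm}

Let $r(k,d)$ be the least integer that can replace $k(d+1)$ in this theorem. Meylan \cite{Me} proved that $r(1,5)>2$ by means of a quadric in $\C^9$. Her quadric satisfies Tumanov's condition: some real combination of the components of the Levi map is non-degenerate. Gregorovi\v c and Meylan \cite{GM} then found quadrics that require jets of order $2m$ in codimension $m^2+1$, and of odd order $m$ in codimension $m(m-1)/2+1$. These orders are at most $2\sqrt{d-1}$, and they are the best lower bounds that we know of. Beloshapka \cite{Be2} gave a counterexample to $2$-jet determination in $\C^8$. All these examples are Levi generating, that is, the components of the Levi map are linearly independent. In that class a counterexample must have $n\ge4$ and $d\ge4$; see \cite{BlM,Be1,Tu}, and Aminev and Beloshapka \cite{AB} for the exact range of $(n,d)$. Sufficient conditions for $2$-jet determination are given in \cite{Tu,BeM}, and \cite{LM} surveys the subject.

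Here we work under the hypotheses of Theorem \ref{ber}, which allow H\"ormander numbers larger than $2$. Our main result, Theorem \ref{main}, is that the order then grows linearly with the codimension:
\begin{equation}\label{bounds}
k\Big\lfloor\frac{2(d+1)}{3}\Big\rfloor\ \le\ r(k,d)\ \le\ k(d+1).
\end{equation}
For $k=1$ the lower bound exceeds those of \cite{GM} for all $d\ge7$. The examples with $k=1$ satisfy Tumanov's condition, and their CR dimension is $2$ for every $d$. With the smaller slope $1/2$ they can be taken homogeneous (Proposition \ref{homog}). They are in general not Levi generating, and we claim nothing new about quadrics.

We also lower the upper bound. Theorem \ref{upper} gives $r(1,d)\le d$ for $d\ge2$. It also shows that, for $k=1$, $2$-jets suffice if $d\le3$ or $N\le5$. Thus the counterexample of Section 2, of codimension $4$ in $\C^6$, is minimal in both respects. Finally, Theorem \ref{hyp} gives $r(k,1)=\max\{2,k\}$, in place of the bound $2k$ of \cite{BER0}. Hypersurfaces that require jets of high order were already known, see \cite{LKM}. The exact value of $r(k,d)$ remains open in general.

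Throughout, $\ord$ denotes the order of vanishing at the origin in the ordinary, unweighted sense.

\section{The Example in $\C^6$}

Let $M\subset\C^6$ be given in the coordinates $(z,t,w_1,\dots,w_4)$ by
\begin{equation}\label{six}
\begin{cases}
\Imm w_1=z\bar z,\\
\Imm w_2=\Ree (z^2\bar z),\\
\Imm w_3=\Imm (z^2\bar z),\\
\Imm w_4=\Ree (t\bar z).
\end{cases}
\end{equation}
The right hand sides are linearly independent and have no pluriharmonic terms, so $M$ is of finite type. The last one is a non-degenerate Hermitian form, so Tumanov's condition holds. Put $u=w_2-iw_3$, $v=w_2+iw_3$, and
\[
f=2izu-w_1^2,\qquad A=-w_1^2,\qquad B=-2i(v-2zw_1).
\]

\begin{lem}\label{id}
On $M$ we have $\bar f=A+\bar zB$.
\end{lem}

\begin{proof}
Substitute $\bar w_1=w_1-2iz\bar z$ and $\bar u=v-2iz^2\bar z$ in $\bar f=-2i\bar z\bar u-\bar w_1^2$. The terms in $\bar z^2$ cancel.
\end{proof}

\begin{thm}\label{ex}
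The polynomial automorphism
\[
F(z,t,w)=(z,\ t+ifB,\ w_1,\ w_2,\ w_3,\ w_4+fA)
\]
of $\C^6$ preserves $M$. It has the $2$-jet of the identity at $0$, and $F\ne\id$.
\end{thm}

\begin{proof}
By Lemma \ref{id}, $fA+\bar zfB=|f|^2$ is real on $M$. Hence $\Imm(fA)=\Ree(ifB\bar z)$ on $M$, and the last equation in \eqref{six} is preserved. Moreover $\ord fB=3$ and $\ord fA=4$.
\end{proof}

\section{The Examples in any Codimension}

A \emph{model} is a submanifold of $\C^n\times\C^d$, $d\ge0$, of the form
\begin{equation}\label{model}
\Imm w_j=P_j(z,\bar z,\Ree w_1,\dots,\Ree w_{j-1}),\qquad 1\le j\le d.
\end{equation}
Here $z$ has weight $1$, $w_j$ has an integer weight $\omega_j\ge2$, and $P_j$ is a real polynomial without linear terms, homogeneous of weight $\omega_j$. A function on a model is called \emph{pluriharmonic} if it is the imaginary part of a holomorphic polynomial. The following criterion goes back to Bloom and Graham \cite{BG}.

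\begin{lem}\label{type}
If a model is of finite type at one point, then every holomorphic polynomial that is real on it is constant. If the latter condition holds, the model is of finite type at every point.
\end{lem}

\begin{proof}
The first assertion holds because a real CR function is constant on CR orbits. For the second, let $M'$ be given by the first $d-1$ equations. By induction $M'$ is of finite type everywhere, hence is a single orbit. Every orbit of $M$ projects onto $M'$, so the real translations in $w_d$ permute the orbits transitively. If the orbits are open, we are done. Otherwise they are the leaves of a flat connection over the simply connected manifold $M'$, hence graphs. The orbit through $0$ is invariant under the weighted dilations, so it is given by $\Ree w_d=h$ with $h$ a polynomial on $M'$. Then $\Ree w_d-h$ is a real non-constant CR polynomial on $M$. It is the restriction of a holomorphic polynomial, a contradiction.
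\end{proof}

Let $M_0$ be a model of finite type with $n=1$. A \emph{triple of order $(m,m')$} on $M_0$ consists of holomorphic polynomials $f,A,B$, with $f$ weighted homogeneous, such that
\[
\bar f=A+\bar zB\ \text{ on }M_0,\qquad \ord f=m\ge1,\quad \ord A\ge m,\quad \ord B=m'\le m.
\]
A triple yields an automorphism once we add an equation that pairs $\bar z$ with new variables. For quadrics this device is used in \cite{Me,GM}, and the reality of a squared modulus is exploited in the same way in \cite{AB}.

\begin{prop}\label{shear}
Let $(f,A,B)$ be a triple of order $(m,m')$ on $M_0$. Let $M$ be obtained from $M_0$ by adding variables $t_1,\dots,t_k,w_0$ and the equation
\begin{equation}\label{last}
\Imm w_0=\Ree\sum_{\alpha=1}^k t_\alpha\bar z^\alpha .
\end{equation}
Then $M$ is of finite type and $k$-nondegenerate at every point. It is preserved by a polynomial automorphism $F$ with $\ord(F-\id)=k(m+m')$.
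\end{prop}

\begin{proof}
The bracket of the complex tangential vector fields in the directions $z$ and $\bar t_1$ is a non-zero multiple of $\partial/\partial\Ree w_0$. Since $M_0$ is of finite type, so is $M$.

Consider the complex gradient of \eqref{last}. Its derivative in $\bar t_1$ is a non-zero multiple of $dz$. Its components along $dw_0,dt_1,\dots,dt_k$ are non-zero constant multiples of $1,\bar z,\dots,\bar z^k$, so derivatives up to order exactly $k$ are needed to span these directions. The equations of $M_0$ supply the remaining directions and do not involve $t$ or $w_0$. Hence $M$ is $k$-nondegenerate.

Put $c_\alpha=\binom k\alpha f^kA^{k-\alpha}B^\alpha$. Then $\sum_{\alpha=0}^kc_\alpha\bar z^\alpha=|f|^{2k}$ is real on $M$, so
\[
\Imm c_0=\Ree\sum_{\alpha=1}^k ic_\alpha\bar z^\alpha .
\]
Therefore the map $F\colon t_\alpha\mapsto t_\alpha+ic_\alpha$, $w_0\mapsto w_0+c_0$, with the other coordinates fixed, preserves $M$. Each $c_\alpha$ has order at least $k(m+m')$, with equality for $\alpha=k$.
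\end{proof}

The main step raises both orders of a triple by one at the cost of three real equations.

\begin{lem}\label{step}
If $M_0$ has codimension $e$ and carries a triple of order $(m,m')$, then there is a model of finite type with $n=1$ and codimension $e+3$ that carries a triple of order $(m+1,m'+1)$.
\end{lem}

\begin{proof}
We first choose a real weighted homogeneous polynomial $c$ on $M_0$ such that none of the functions
\begin{equation}\label{bad}
c|f|^2,\qquad c\Ree(\lambda\bar f)\quad(|\lambda|=1)
\end{equation}
is pluriharmonic. The real polynomials of weight $W$ on $M_0$ form a space of dimension comparable to $W^{e+1}$, and the pluriharmonic ones form a space of dimension $O(W^e)$. By Lemma \ref{type}, the factors $|f|^2$ and $\Ree(\lambda\bar f)$ are non-zero on $M_0$. So the unsuitable $c$ of weight $W$ form a semialgebraic set of dimension $O(W^e)$, and a suitable $c$ exists for large $W$.

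Add three variables $s,u,v$ and the equations
\begin{equation}\label{three}
\Imm s=c|f|^2,\qquad u-\bar v=-2i\,c\,\bar f\,\sum_{j=0}^m s^j\bar s^{\,m-j}.
\end{equation}
The second equation prescribes the imaginary parts of $u+v$ and $i(u-v)$. Thus \eqref{three} defines a model $M_1$ of codimension $e+3$. On $M_1$ we have $(u-\bar v)f=\bar s^{\,m+1}-s^{m+1}$. Hence the weighted homogeneous polynomial
\[
f_1=uf+s^{m+1}
\]
equals $\bar vf+\bar s^{\,m+1}$ on $M_1$, and
\[
\bar f_1=(vA+s^{m+1})+\bar z\,(vB).
\]
These polynomials have the required orders.

It remains to check that $M_1$ is of finite type. Let $M^+$ be obtained from $M_0$ by adding only the first equation in \eqref{three}. Suppose that a non-constant holomorphic polynomial is real on $M^+$. After differentiating in $s$, we may assume that it has degree one in $s$. Its coefficient of $s$ is real on $M_0$, hence constant. Then $c|f|^2$ is pluriharmonic on $M_0$, which was excluded. So $M^+$ is of finite type.

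Now suppose that a non-constant holomorphic polynomial is real on $M_1$. The same argument, with the translations $(u,v)\mapsto(u+\mu,v+\bar\mu)$, reduces it to the form $\lambda u+\bar\lambda v+h$, where $|\lambda|=1$ and $h$ does not depend on $u,v$. Then
\[
2c\Ree(\lambda\bar f)\sum_{j=0}^m s^j\bar s^{\,m-j}=\Imm h\quad\text{on }M^+ ,
\]
and we may take $h$ weighted homogeneous. Differentiating $m$ times with respect to $\Ree s$ gives $2(m+1)!\,c\Ree(\lambda\bar f)=\Imm\partial_s^mh$. The weight of $\partial_s^mh$ is smaller than that of $s$, so it does not involve $s$. This contradicts the choice of $c$.
\end{proof}

\begin{thm}\label{main}
For all $k,d\ge1$ there is a real-algebraic generic submanifold $M\subset\C^{k+1+d}$ of codimension $d$ through $0$, of finite type and $k$-nondegenerate at every point, that is preserved by a polynomial automorphism $F$ with
\[
\ord(F-\id)=k\Big\lfloor\frac{2d+2}{3}\Big\rfloor .
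\]
For $k=1$, $M$ has CR dimension $2$ and satisfies Tumanov's condition everywhere.
\end{thm}

\begin{proof}
The model $\C$, of codimension $0$, carries the triple $(z,0,1)$ of order $(1,0)$. The model $\Imm w=|z|^2$ carries the triple $(w,w,-2iz)$ of order $(1,1)$. Apply Lemma \ref{step} to each of them $m-1$ times, and then apply Proposition \ref{shear}. This gives the order $k(2m-1)$ for $d=3m-2$, and the order $2km$ for $d=3m-1$. For $d=3m$, use the second construction and pass to $M^+$ before applying Proposition \ref{shear}; the order is still $2km$. For $k=1$, the right hand side of \eqref{last} is a non-degenerate Hermitian form.
\end{proof}

Any larger CR dimension is obtained by adding squared moduli of new variables to \eqref{last}. The next proposition shows that linear growth is not confined to special points. For $k=1$ and $d=4$ it gives \eqref{six}.

\begin{prop}\label{homog}
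If $4$ divides $d$, there is a $k$-nondegenerate generic submanifold of finite type and codimension $d$, homogeneous under polynomial automorphisms, that requires jets of order at least $k(d/2+1)$ at every point.
\end{prop}

\begin{proof}
Write $d=4m-4$. Take coordinates $z,u_1$ and $u_j,v_j$ for $2\le j\le2m-2$. Set $u_0=2iz$, $v_0=0$, $v_1=u_1$, and let $M_0$ be given by
\[
u_j-\bar v_j=2iz\bar z^{\,j},\qquad 0\le j\le 2m-2 .
\]
This is a model of codimension $4m-5$, of finite type for the same reason as \eqref{six}. Let $f=\det(u_{j+l})_{0\le j,l<m}$. On $M_0$ we have $\bar f=\det(v_{j+l}-2i\bar z\,z^{j+l})$. The matrix $(z^{j+l})$ has rank one, so $\bar f=A+\bar zB$ with $A=\det(v_{j+l})$. The lowest order part of $B$ is $-2i\det(v_{j+l})_{1\le j,l<m}$. We obtain a triple of order $(m,m-1)$, and Proposition \ref{shear} gives the order $k(2m-1)$ at $0$.

A translation in $(z,t)$, combined with a linear change of $t$, turns the right hand sides of the real equations into linear combinations of themselves, up to pluriharmonic polynomials in $(z,t)$. It therefore lifts to a polynomial automorphism of $M$. Together with the real translations in the remaining variables, these maps act transitively.
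\end{proof}

\section{The Upper Bounds}

Let $p=0$. If an automorphism $F\ne\id$ is tangent to the identity, then $\xi=\log F$ is a formal holomorphic vector field whose real part is tangent to $M$, and $\ord\xi=\ord(F-\id)$. To prove determination by $r$-jets, $r\ge1$, it thus suffices to show that every non-zero formal infinitesimal automorphism has order at most $r$.

Write the complexification of $M$ as $w=Q(z,\zeta,\tau)$. Put $x=(z,w)$ and $y=(\zeta,\tau)$, and call $x$ and $y$ \emph{incident} if they satisfy this equation. Both $(z,\zeta,\tau)$ and $(z,w,\zeta)$ are coordinates on the complexification. Let $X_i=\partial/\partial z_i$ in the first system and $Y_i=\partial/\partial\zeta_i$ in the second. Conjugation of functions exchanges $x$ with $y$ and $X_i$ with $Y_i$. A dot denotes the bilinear product.

The \emph{normal part} of a holomorphic field $\xi=a(x)\cdot\partial_z+b(x)\cdot\partial_w$ is
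\[
\xi^\perp=b-\sum_i a_iX_iw .
\]
Since $Q_{\zeta_l}+Q_\tau Y_l\tau=0$, the field $\xi$ is an infinitesimal automorphism if and only if $\varphi=\xi^\perp$ satisfies
\begin{equation}\label{tan}
\varphi=Q_\tau\bar\varphi .
\end{equation}
The bracket $[X_i,Y_l]$ kills $z$ and $\zeta$, so $Y_lX_iw=-Q_\tau X_iY_l\tau$. Hence
\begin{equation}\label{der}
Y_l\varphi=-\sum_i a_i\,Y_lX_iw,\qquad X_i\varphi\equiv\sum_l\bar a_l\,Y_lX_iw \pmod{\varphi_1,\dots,\varphi_d}.
\end{equation}
The first identity holds for every holomorphic field, and the second uses \eqref{tan}.

\begin{thm}\label{hyp}
$r(k,1)=\max\{2,k\}$.
\end{thm}

\begin{proof}
The lower bound comes from the sphere and Theorem \ref{main}. For the upper bound, let $\xi\ne0$ be a formal infinitesimal automorphism with $\ord\xi>k$. We show that $\ord\xi\le2$. Use normal coordinates, $Q(z,0,\tau)=Q(0,\zeta,\tau)=\tau$. Nondegeneracy means that $z_0\cdot Q_z(0,\zeta,0)$ has order at most $k$ for every $z_0\ne0$, with equality for some $z_0$. Fix such a $z_0$.

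The coefficients of $\xi$ generate the same ideal as the $Y^\alpha\varphi$, $|\alpha|\le k$. By \eqref{tan}, those of $\bar\xi$ generate the same ideal as the $X^\alpha\varphi$, $|\alpha|\le k$. The latter vanish for $x=0$, so $\bar\xi(\zeta,0)=0$. Write $\xi=w^m\xi'$ with $m\ge1$ maximal. As $w$ and $\tau$ are non-associate primes, $\varphi=w^m\tau^mc$, where $w$ does not divide $c$ and $c=Q_\tau\bar c$. Thus
\[
\tau^mc=b'-a'\cdot Xw .
\]
Regard this as an identity in $(z,w,\zeta)$. Substitute $w=0$ and $z=tz_0+t^2z_1$, with $z_1$ chosen so that $c$ does not become zero. Comparing the lowest powers of $t$ gives
\[
\big(-z_0\cdot Q_z(0,\zeta,0)\big)^m c_*(\zeta)=b_*-a_*\cdot Q_z(0,\zeta,0),
\]
where $c_*\neq0$ and $(a_*,b_*)\ne0$ are the leading coefficients of $c$ and $\xi'$. The right hand side has order at most $k$. Hence $m=1$ and $c_*(0)\ne0$. In particular $c(z,0,0)\not\equiv0$, and by conjugation $c(0,0,\zeta)\not\equiv0$. But then $c_*(\zeta)=c(0,0,\zeta)$, so $c(0)\ne0$. It follows that $\ord\xi'\le1$ and $\ord\xi\le2$.
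\end{proof}

From now on $k=1$. By \cite{BG} (see also \cite[Chapter IV]{BER}), in suitable coordinates $M$ is given by the equations \eqref{model} of a model of finite type, up to terms of weight greater than $\omega_j$ in the $j$-th equation. Here $\omega_1\le\dots\le\omega_d$, and the $P_j$ of weight $2$ are Hermitian forms without common kernel. The component of lowest weight of a formal infinitesimal automorphism of $M$ is an infinitesimal automorphism of the model, and its order is at least as large. We may therefore assume:
\begin{center}
\emph{$M$ is this model, and $\xi\ne0$ is a weighted homogeneous\\ infinitesimal automorphism with $\xi(0)=0$.}
\end{center}

Let $R=\C[z,\zeta,\tau]=\C[z,w,\zeta]$. The \emph{degree in $z$} of an element of $R$ refers to the first set of variables, and its \emph{degree in $\zeta$} to the second. \emph{Affine} means of degree at most one. Finite type gives
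\begin{equation}\label{const}
\C[x]\cap\C[y]=\C .
\end{equation}
So a non-constant element of $\C[x]$ has positive degree in $z$, and a non-constant element of $\C[y]$ has positive degree in $\zeta$. The matrix $Q_\tau$ is invertible over $R$. The infinitesimal automorphism $T=\partial/\partial w_d$ acts on $R$ as $\partial/\partial\tau_d$. It commutes with $X_i$, $Y_i$ and conjugation, and $[T,\eta]^\perp=T\eta^\perp$ for every holomorphic field $\eta$.

As in \cite{BER1}, we use Segre sets. Let $S^0=\{0\}$, and let $S^{j+1}$ be the Zariski closure of the set of $x$ that are incident with some $y\in\overline{S^j}$, the complex conjugate of $S^j$. These varieties are irreducible, invariant under the weighted dilations, and increasing. Let $o_j$ be the order of vanishing of $\xi$ at a generic point of $S^j$. In particular $o_0=\ord\xi$.

\begin{lem}\label{orders}
The following statements hold.
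\begin{enumerate}
\item The coefficients of a polynomial holomorphic field $\eta$ generate the same ideal of $R$ as the components of $\eta^\perp$ and of the $Y_l\eta^\perp$.
\item $\dim S^1=n$, and $\dim S^{j+1}>\dim S^j$ unless $S^j=\C^N$. In particular $o_{d+1}=0$.
\item $o_j-1\le o_{j+1}\le o_j$, and $a\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the components of weight $2$ in the first identity of \eqref{der}. If $S^j=S^{j+1}$, the set of incident pairs with $x\in S^j$ is invariant under all $X_i$ and $Y_i$. By finite type it is the whole complexification, which proves (2). By (1) and \eqref{tan}, the orders of $\xi$ at $x$ and of $\bar\xi$ at $y$ differ by at most one when $x$ and $y$ are incident. If $a=0$, these orders are equal, and then $o_0=o_{d+1}=0$, contrary to our assumption.
\end{proof}

\begin{lem}\label{drop}
Suppose that $d\ge2$ and $\dim S^2=n+1$. Then $o_1-o_3\le1$.

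If moreover $n=1$, then $K=Y^2Xw_2$ is a non-zero polynomial in $(z,w_1,\zeta)$. In that case $o_{j-1}-o_{j+1}=2$ is possible only if $j=1$ and $w_1$ divides $K$.
\end{lem}

\begin{proof}
The map $\zeta\mapsto Q(z,\zeta,0)$ has rank at most one. So the ratio of two of the Hermitian forms $P_j$ does not depend on $\zeta$, and by symmetry it is constant. By finite type, $w_1$ is therefore the only coordinate of weight $2$. After a linear change of $\zeta$ we have $w_1=\tau_1+z\cdot\zeta$. Also, $q=w_2-\tau_2$ is a polynomial in $(z,\zeta,\tau_1)$.

\emph{An identity.} Suppose that $o_{j-1}=m+1$, $o_j=m$ and $o_{j+1}=m-1$. Fix a generic $x\in S^j$, and let $\xi_m$ be the term of degree $m$ in the Taylor expansion of $\xi$ at $x$. The points $y$ incident with $x$ are parametrized by $\zeta\in\C^n$. If such a point lies in $\overline{S^{j-1}}$, then $\varphi$ vanishes to order $m+1$ at $(x,y)$, so the values of $\xi_m$ have zero normal part there.

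In both cases below this forces $\xi_m=\lambda\,e$, with a scalar form $\lambda$ of degree $m$ and a fixed vector $e$. Let $\nu(\zeta)$ be the normal part of $e$. Let $\beta_i(\zeta)$ be the derivative of $\lambda$ in the direction $X_ix\in\C^N$, evaluated at a fixed $h\in\C^N$. Take the terms of degree $m-1$ at $(x,y)$ in the second identity of \eqref{der}. Its first component shows that the term of degree $m-1$ of $\bar a_i$ is $\nu_1\beta_i$. The remaining components then give
\begin{equation}\label{key}
\nu_1\,(\beta\cdot Y)X_iw=\beta_i\,\nu .
\end{equation}
We can choose $h$ so that $\beta\not\equiv0$. Otherwise $\bar a$, and hence $\bar\xi$, would vanish to order $m$ at every $y$ incident with $x$, contradicting $o_{j+1}=m-1$.

\emph{The case $n=1$.} On the space of $(z,\zeta,w_1,w_2)$ we have $[Y,[Y,X]]=K\partial_{w_2}$. If $K=0$, then by conjugation $X$ and $Y$ generate a three-dimensional Lie algebra there, which contradicts finite type. So $K\ne0$.

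Choose $y_0\in\overline{S^{j-1}}$ incident with $x$, with first coordinate $\zeta_0$. Then $\xi_m=\lambda e$, where $e=Xx$ evaluated at $y_0$, and $\nu=Xw(\zeta_0)-Xw(\zeta)$. Now \eqref{key} gives $(\zeta_0-\zeta)YXw_2=\nu_2$. Applying $Y$, we find that $K$ vanishes whenever $x\in S^j$. For $j\ge2$ the projection of $S^j$ to the $(z,w_1)$-plane is dominant, so this is impossible. For $j=1$ it says that $w_1$ divides $K$.

\emph{The case $n\ge2$, $j=2$.} For $z\ne0$, the function $Q_l(z,\cdot,0)$ is constant on the hyperplanes $z\cdot\zeta=\text{const}$. Hence $Q_l(z,\zeta,0)=\sum_pc_{lp}(z)(z\cdot\zeta)^p$ with rational $c_{lp}$. These are polynomials because $z_1,\dots,z_n$ have no common factor. Replace $w_l$ by $w_l-\sum_pc_{lp}(z)w_1^p$ for $l\ge2$. Then $S^2=\{w_2=\dots=w_d=0\}$. The new $q$ is divisible by $\tau_1$, and by conjugation also by $w_1$. It is non-zero by \eqref{const}.

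The point $x$ is incident with all $(\zeta,0)$ such that $z\cdot\zeta=w_1$. It follows that $\xi_m=\lambda e$ with $e=(z,w_1,0,\dots,0)$. So $\nu_1=\tau_1$, and $\nu_l=-z\cdot Xw_l$ for $l\ge2$. The form $\lambda$ depends only on the directions normal to $S^2$, so $\beta$ is a constant linear combination of the vectors $Xw_l$, $l\ge2$. For our fixed $x$ these vectors vanish on the hyperplane $\tau_1=0$. Thus $\delta=\beta/\tau_1$ is a polynomial in $\zeta$. With $D=\delta\cdot Y$, \eqref{key} becomes
\begin{equation}\label{key2}
\tau_1\,D(Xw_l)=-(z\cdot Xw_l)\,\delta,\qquad l\ge2 .
\end{equation}
Hence $D\beta=-(z\cdot\delta)\delta$. Since $D\tau_1=-z\cdot\delta$, we get $D\delta=0$. The integral curves of $D$ are therefore lines along which $\delta$ is constant. Put $\gamma=Xw_2=Xq$. By \eqref{key2}, $\gamma\wedge\delta$ is also constant along these lines.

We claim that $z\cdot\delta\not\equiv0$. Write $q=\tau_1^\ell G(z,\zeta)+O(\tau_1^{\ell+1})$ with $G\ne0$, so that $\gamma=\tau_1^\ell\partial_zG+O(\tau_1^{\ell+1})$. As $z\cdot\zeta$ divides $G$, we have $z\cdot\partial_zG\ne0$. So for generic $x$ the function $z\cdot\gamma$ is not divisible by $\tau_1^{\ell+1}$. If $D\tau_1=0$, comparing powers of $\tau_1$ in \eqref{key2} shows that it is. This proves the claim.

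Consequently a generic integral line meets $\tau_1=0$, where $\gamma=0$. So $\gamma\wedge\delta=0$, and \eqref{key2} gives
\[
\tau_1\,(\gamma\cdot Y)\gamma=-(z\cdot\gamma)\,\gamma .
\]
Since $x$ is generic, this holds identically in $(z,w_1,\zeta)$. Now write $q=w_1^\ell H(z,\zeta)+O(w_1^{\ell+1})$ with $H\ne0$. Then $\gamma=\ell w_1^{\ell-1}H\zeta+O(w_1^\ell)$ and $\tau_1=w_1-z\cdot\zeta$. The lowest power of $w_1$ in the last display gives $\zeta\cdot\partial_\zeta H=0$. This is impossible, since $z\cdot\zeta$ divides $H$.
\end{proof}

\begin{lem}\label{divisor}
Suppose that $\xi=f\xi'$, where $f\in\C[x]$ is irreducible and weighted homogeneous. Then $f$ is affine in $z$, and $\xi'^\perp=\bar fv$ with $v\in R^d$ and $Tv=0$. The coefficients of $\xi'$ generate the ideal $(\bar f,Y_1\bar f,\dots,Y_n\bar f)$.
\end{lem}

\begin{proof}
By \eqref{const}, $f$ and $\bar f$ are non-associate primes of $R$. By \eqref{tan}, $\varphi=f\bar fv$ for some $v\in R^d$. The components $\varphi_j$ with $\omega_j=2$ are affine in $\zeta$ and, by \eqref{tan}, in $z$. One of them is non-zero, because $a\ne0$. For this $j$, comparing degrees shows that $f$ is affine in $z$ and that $v_j\in\C[x]\cap\C[y]$ is a non-zero constant. By homogeneity each $v_l$ has weight $\omega_l-2<\omega_d$, so $Tv=0$. The last assertion follows from Lemma \ref{orders}(1).
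\end{proof}

The next lemma does not assume that the Levi map is non-degenerate. We use the same notation for its complexified submanifold.

\begin{lem}\label{two}
Consider the complexification
\[
w_1=\tau_1+q_1(z,\zeta),\qquad w_2=\tau_2+q_2(z,\zeta,\tau_1)
\]
of a generic submanifold through $0$, where $q_1,q_2$ are polynomials and \eqref{const} holds. Let $f\in\C[x]$ be affine in $z$, with $\ord f\ge2$. If $u=\partial f/\partial w_2$ is a linear form in $z$, possibly zero, then $f=0$.
\end{lem}

\begin{proof}
Put $\psi=u\bar f-f\bar u$ if $u\ne0$, and $\psi=f\bar f$ if $u=0$. Then $\psi$ is a polynomial in $(z,w_1,\zeta)$ alone. It is affine in $z$ and in $\zeta$, and $\ord\psi\ge3$. Being affine in $\zeta$, it vanishes to second order along $z=w_1=0$. Being affine in $z$, it then vanishes on the zero set of $g=\tau_1+q_1(0,\zeta)$. By conjugation and \eqref{const}, $\psi=c\,g\bar g$ with $c\in R$. Comparing degrees shows that $c$ is constant. Since $\ord g\bar g=2$, we get $\psi=0$.

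If $u=0$, we are done. Otherwise $u$ divides $f$, and $f/u\in\C[x]$ has degree zero in $z$. So $f/u$ is constant, and $\ord f\ge2$ gives $f=0$.
\end{proof}

\begin{thm}\label{upper}
Let $M\subset\C^N$ be a real-analytic generic submanifold of codimension $d$, of finite type and with non-degenerate Levi map at $p$. Then the automorphisms of $(M,p)$ are determined by their jets of order $\max\{2,d\}$. If $d\le3$ or $N\le5$, they are determined by their $2$-jets.
\end{thm}

\begin{proof}
For $d=1$, Lemma \ref{orders} gives $o_0\le2$. Let $d\ge2$. If $\dim S^2\ge n+2$, then $o_d=0$. Otherwise $o_1-o_3\le1$ and $o_{d+1}=0$. In both cases $o_0\le d$. It remains to exclude $o_0\ge3$ when $d=3$ and when $(n,d)=(1,4)$.

\smallskip
\emph{Codimension three.} Suppose that $o_0=3$. Then $o_2\ge1$, and if $\dim S^2=n+1$, also $o_3\ge1$. So $S^2$ or $S^3$ is a hypersurface on which $\xi$ vanishes, and Lemma \ref{divisor} applies. It shows that $\ord\xi'$ equals $\ord f$ or $\ord f-1$. Hence $\ord f=2$, and some $X_if$ has order one. So the quadratic part of $f$ involves $z$. Consequently $f$ has weight at most $\omega_3+1$, and $u=Tf$ is a linear form in $z$. If $u=0$, then $f$ has weight at most $\omega_2+1$, and Lemma \ref{two} applied to the first two equations gives a contradiction. Thus $u\ne0$.

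The field $\Lambda=[T,\xi']$ has normal part $\bar uv$. So it has weight $-1$ and commutes with $T$. The components of weight $2$ of $\bar uv$ show that its $\partial_z$-part is a non-zero constant vector, and that it kills the coordinates of weight $2$. Moreover $u\Lambda=\frac12[T,[T,\xi]]$ is an infinitesimal automorphism. Its $\partial_z$-part is linear in $z$, so the brackets of $u\Lambda+\overline{u\Lambda}$ with the $X_i$ are constant combinations of the $X_i$. Hence $u\,\Lambda f$ is affine in $z$. By \eqref{const}, $\Lambda f$ is constant, and it is zero because its weight is positive. Then also $\Lambda u=T\Lambda f=0$.

Choose linear coordinates in which $u=z_1$ and the $\partial_z$-part of $\Lambda$ is $\partial_{z_2}$. Replace each $w_j$ by $\sum_p(-z_2)^p\Lambda^pw_j/p!$. This does not change the coordinates of weight $2$, and it makes $\Lambda=\partial_{z_2}$. Now $f$ does not depend on $z_2$, and the polynomials $q_j=w_j-\tau_j$ are killed by $z_1\partial_{z_2}+\zeta_1\partial_{\zeta_2}$. They are therefore polynomials in $s=z_2\zeta_1-z_1\zeta_2$ and the variables other than $z_2,\zeta_2$.

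The coefficients of $s$ in the equations of weight $2$ are real. They are not all zero, since the Levi map is non-degenerate. After a real linear change we may assume that, among these equations, $s$ occurs only in the first. Solve that equation for $s$ and substitute in the other two. We obtain a submanifold as in Lemma \ref{two}, with
\[
\hat z=(z_1,z_3,\dots,z_n,w_1)
\]
in place of $z$ and $(w_2,w_3)$ in place of $(w_1,w_2)$. It inherits \eqref{const}. For fixed $y$ with $\zeta_1\ne0$, the map $z\mapsto\hat z$ is an affine bijection, so $f$ is affine in $\hat z$. Finally $\partial f/\partial w_3$ has weight one, so it is a linear form in $\hat z$. Lemma \ref{two} gives $f=0$, a contradiction.

\smallskip
\emph{The case $(n,d)=(1,4)$.} Here $\dim S^2=2$, and we use the notation of Lemma \ref{drop}. Suppose that $o_0\ge3$. Since $o_0\le o_1+1\le o_3+2\le o_5+3$, we have $o_0=3$ and $o_3=1$.

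Assume first that $o_4=1$. Then $\xi$ vanishes on the hypersurface $S^4$, and Lemma \ref{divisor} applies. If $Tf=0$, then $[T,\xi]=0$, so $\xi$ projects to the model given by the first three equations. The projection is non-zero because $a\ne0$, and this contradicts the case $d=3$. If $Tf\ne0$, the vector $(T\bar f)\xi'-\bar f\,[T,\xi']$ has zero normal part, so it is a multiple of $Xx$. It is not identically zero, since $\bar f$ divides neither $T\bar f$ nor a non-zero element of $\C[x]$. So for generic $x$ the vectors $Xx=(1,\zeta,Xw_2,\dots)$ lie in a plane independent of $\zeta$. Then $K=0$, a contradiction.

Hence $o_4=0$. By Lemma \ref{drop}, $o_2=1$ and $w_1$ divides $K$. Take a generic incident pair $(x,y_0)$ with $y_0\in\overline{S^2}$, and let $\zeta_0$ be the first coordinate of $y_0$. Then $x$ is generic in $S^3$. Also $(z,w_1,\zeta_0)$ is generic in $\C^3$, so $K(x,y_0)\ne0$. For this $x$, write $V(\zeta)=Xx$. The linear part $L$ of $\xi$ at $x$ vanishes on $T_xS^3$. So $L$ has rank at most $2$, and $LV(\zeta_0)=0$. The second identity of \eqref{der} gives
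\[
LV=\alpha V+\beta V',
\]
where $\alpha$ and $\beta=\bar a$ are polynomials in $t=\zeta-\zeta_0$ that vanish at $t=0$. We have $\beta\ne0$ because $o_4=0$.

The operator $\mathcal L=\beta\partial_t+\alpha$ thus maps the span $E$ of the components of $V$ into itself, with rank at most $2$. Its kernel has dimension at most one. So $E$ is spanned by $1$, $t$ and $P=Xw_2$, where $\ell=\deg P\ge2$.

We claim that $\ell=2$. Suppose that $\ell\ge3$. If $\alpha=\mathcal L1$ had degree $\ell$, then $\beta=\mathcal Lt-\alpha t$ would force $\deg\mathcal LP=2\ell$. So $\alpha=\alpha_1t$, and $\beta P'=\mathcal LP-\alpha P$ gives $\beta=\beta_1t+\beta_2t^2$. From $\mathcal Lt\in E$ and $\mathcal LP\in E$ we get $\beta_2+\alpha_1=\ell\beta_2+\alpha_1=0$. Hence $\mathcal L=\beta_1t\partial_t$, and $E$ is spanned by $1,t,t^\ell$. Then $K=P''$ vanishes at $t=0$, a contradiction.

Therefore $YK=0$, and $K$ is a weighted homogeneous polynomial in $(z,w_1)$, divisible by $w_1$. On the space of $(z,\zeta,w_1,w_2)$, the identity $[X,[Y,[X,Y]]]=[Y,[X,[X,Y]]]$ shows that $XK$ is a constant multiple of $Y\bar K$. The latter is affine in $z$, so $K$ has ordinary degree at most $2$. Up to a constant factor, $K$ is thus one of $w_1$, $zw_1$, $w_1^2$. Up to constant factors, the corresponding pairs $(XK,Y\bar K)$ are
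\[
(\zeta,\ z),\qquad(\tau_1+2z\zeta,\ \tau_1-z\zeta),\qquad(\zeta w_1,\ z\tau_1).
\]
In none of them is the first entry a constant multiple of the second. This contradiction completes the proof.
\end{proof}

\begin{rem}
By Theorems \ref{main}, \ref{hyp} and \ref{upper}, the formula
\[
r(k,d)=\max\Big\{2,\ k\Big\lfloor\frac{2d+2}{3}\Big\rfloor\Big\}
\]
holds for $d=1$ and all $k$, and for $k=1$ and $d\le3$. We have neither proved nor disproved it in the other cases. For $k=1$ the first open case is $3\le r(1,4)\le4$. The ratio of the two bounds in \eqref{bounds} is at most $2$, and it tends to $3/2$ as $d\to\infty$.
\end{rem}

\end{document}
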